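\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theoint}{Theorem}
\renewcommand{\thetheoint}{\Alph{theoint}}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\Kl}{\mathsf{Kl}}
\newcommand{\FF}{\mathsf{F}}
\newcommand{\Var}{\mathrm{var}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\norm}[1]{\lVert#1\rVert}

\begin{document}
\title[The rate of convergence of Kloosterman paths]{The exact rate of convergence of Kloosterman paths of prime power moduli}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{11L05, 11T23, 60B10, 60F17, 60G17}
\keywords{Kloosterman sums, random Fourier series, Wasserstein distance, variation norms, coupling.}

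\begin{abstract}
G.~Ricotta and E.~Royer proved that the paths of the Kloosterman sums $S(a,b;p^n)/p^{n/2}$ converge in law to a random Fourier series when both $a$ and $b$ vary, $n\geq2$ is fixed and the prime $p$ tends to infinity. Here $b$ is fixed and $n\geq1$ is arbitrary. We show that the Wasserstein distance in $C^0([0,1],\C)$ between the path and its limit has the exact order $(\log p)^{-1/2}$, uniformly in $n$ and $b$. In the $\rho$-variation norm the exact order is $(\log p)^{1/\rho-1/2}$ for every $\rho>2$, and this range is optimal. We also obtain a rate, which is not shown to be sharp, when $p$ is fixed and $n$ tends to infinity.
\end{abstract}
\maketitle

\section{Introduction and statement of the results}

The probabilistic study of the polygons drawn by partial Kloosterman sums was begun by E.~Kowalski and W.~Sawin in \cite{KoSa} for prime moduli, and by G.~Ricotta and E.~Royer in \cite{RiRo} for prime power moduli. The limit theorems of these works, and of their sequels \cite{RRS} and \cite{MiZh}, are qualitative. E.~Kowalski and T.~Untrau asked in \cite[Section 1.3]{KoUn} for a version in Wasserstein distance. This article determines the order of magnitude of that distance.

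Let $p$ be an odd prime, $n\geq1$ and $q=p^n$. Let $x_1<\dots<x_{\varphi(q)}$ be the integers of $[1,q]$ coprime with $p$. For $p\nmid b$, put
\[
\Kl_q(a,b)=\frac1{\sqrt q}\sum_{1\leq l\leq\varphi(q)}e\left(\frac{ax_l+b\overline{x_l}}{q}\right).
\]
This number lies in $[-2,2]$. As in \cite{RiRo}, the Kloosterman path $t\mapsto\Kl_q(t;(a,b))$ takes at $t=(i-1)/(\varphi(q)-1)$ the value of the partial sum over $l\leq i$, and is affine between these points. We fix $b_0$ in $(\Z/q\Z)^\times$, choose $a$ uniformly in $(\Z/q\Z)^\times$, and write $\Kl_q$ for the random path $\Kl_q(\ast;(a,b_0))$.

To a real sequence $x=(x_h)_{h\in\Z}$ we attach the series
\[
\FF x(t)=tx_0+\sum_{h\neq0}\frac{e(ht)-1}{2i\pi h}x_h,
\]
summed symmetrically. The limiting process is $\Kl=\FF U$, where the $U_h$ are independent and have the following law on $[-2,2]$:
\[
\frac{\sqrt{4-x^2}}{2\pi}\,\mathrm dx\quad\text{if }n=1,\qquad\qquad
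\frac12\delta_0+\frac{\mathrm dx}{2\pi\sqrt{4-x^2}}\quad\text{if }n\geq2.
\]

For fixed $n$ and $p\to\infty$, the finite distributions of $\Kl_q$ converge to those of $\Kl$, and convergence in law holds if one also averages over $b$. See \cite{KoSa} for $n=1$ and \cite{RiRo} for $n\geq2$. Convergence in law for fixed $b_0$ was conjectured in \cite{RiRo} for all $n\geq2$. It was proved for fixed $n\geq31$ by Ricotta, Royer and I.~Shparlinski in \cite{RRS}, by means of bounds for short Kloosterman sums.

For a continuous function $f$ on $[0,1]$ and $1\leq\rho<\infty$, let
\[
\Var_\rho(f)=\sup_{0\leq t_0<\dots<t_l\leq1}\Big(\sum_{i=1}^l\abs{f(t_i)-f(t_{i-1})}^\rho\Big)^{1/\rho},\qquad \norm f_{(\rho)}=\norm f_\infty+\Var_\rho(f),
\]
and let $\norm f_{(\infty)}=\norm f_\infty$. For $1\leq r<\infty$, the Wasserstein distance between two random paths is
\[
\mathcal W_{r,\rho}(f,g)=\inf\big(\E\norm{f-g}_{(\rho)}^r\big)^{1/r},
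\]
the infimum being taken over all couplings.\footnote{See Appendix \ref{sec_proba} for the facts on couplings used in this work.}

\begin{theoint}[Rate of convergence]\label{theo_A}
There is an absolute constant $p_0$ with the following property. For every prime $p\geq p_0$, every $n\geq1$ and every $b_0$, there is a coupling of $\Kl_{p^n}$ and $\Kl$ such that, for all $2<\rho\leq\infty$ and $1\leq r<\infty$,
\begin{gather*}
\big(\E\norm{\Kl_{p^n}-\Kl}_{(\rho)}^r\big)^{1/r}\ll_{\rho,r}(\log p)^{1/\rho-1/2},\\
\Prob\big(\norm{\Kl_{p^n}-\Kl}_{(\rho)}>C_\rho(\log p)^{1/\rho-1/2}\big)\ll_{\rho,r}(\log p)^{-r},
\end{gather*}
where $C_\rho$ depends only on $\rho$.
\end{theoint}

\begin{theoint}[Optimality]\label{theo_B}
There is an absolute constant $c>0$ such that, for $p\geq p_0$, $n\geq1$, any $b_0$ and $2\leq\rho\leq\infty$, every coupling satisfies
\[
\Prob\big(\norm{\Kl_{p^n}-\Kl}_{(\rho)}\geq c(\log p)^{1/\rho-1/2}\big)\geq1-O(1/\log p).
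\]
Consequently, for $2<\rho\leq\infty$ and $1\leq r<\infty$, uniformly in $n$ and $b_0$,
\[
\mathcal W_{r,\rho}(\Kl_{p^n},\Kl)\asymp_{\rho,r}(\log p)^{1/\rho-1/2}.
\]
\end{theoint}

\begin{remark}
Theorem \ref{theo_A} contains the conjecture of \cite{RiRo}, and it allows $n\geq2$ to vary with $p$ in any manner. Both theorems remain true when $b$ is also chosen uniformly. For the first, one mixes the couplings over $b_0$, and the proof of the second covers this case. By the case $\rho=2$ of Theorem \ref{theo_B}, the range $\rho>2$ cannot be enlarged.
\end{remark}

\begin{remark}
In the supremum norm, the empirical measure of $N$ independent Brownian paths approaches Wiener measure at the rate $(\log N)^{-1/2}$; see \cite{BoLG}. Thus the $p-1$ Kloosterman paths modulo $p$ achieve the rate that one expects from independent samples. Increasing $n$ does not help, because about half of the Fourier coefficients of the path then vanish, on a set determined by $a$ modulo $p$.
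\end{remark}

When $p$ is fixed and $n\to\infty$, the limit is different. Let $\chi$ be the Legendre symbol modulo $p$. Choose $a'$ in $(\Z/p\Z)^\times$ and angles $\vartheta_h$ in $[0,2\pi]$, uniformly and independently, and put
\[
V_h=2\cos(\vartheta_h)\,\delta_{\chi(b_0(a'-h))=1},\qquad\Kl^\bullet_p=\FF V.
\]
D.~Mili\'cevi\'c and S.~Zhang proved in \cite{MiZh} that $\Kl_{p^n}$ converges in law to $\Kl_p^\bullet$. Our method gives a quantitative form of their theorem, valid in every regime.

\begin{theoint}[The depth aspect]\label{theo_C}
Let $q=p^n$, with $p$ odd and $n\geq2$, be larger than an absolute constant. For $2<\rho\leq\infty$ and $1\leq r<\infty$, uniformly in $p$, $n$ and $b_0$,
\[
(\log q)^{1/\rho-1/2}\ll\mathcal W_{r,\rho}(\Kl_q,\Kl_p^\bullet)\ll_{\rho,r}\big(\log p+\sqrt{\log q}\big)^{1/\rho-1/2}.
\]
\end{theoint}

\begin{remark}
These two bounds match only for bounded $n$. We expect the lower bound to be the true order in general, but we have not proved it.
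\end{remark}

The main difficulty in Theorem \ref{theo_A} is the following. Arithmetic gives the approximate independence of about $K\asymp\log p$ shifted Kloosterman sums at a time. Discarding the frequencies beyond $K$ costs $\sqrt{(\log K)/K}$ in the supremum norm, which is too much. This loss comes from rare peaks of the high frequency part, so the coupling has to match these peaks. We record, in each dyadic block of frequencies, the sampled values which exceed a threshold after a small noise has been added. We then show that the arithmetic record and the random record are close in total variation.

Several ingredients come from earlier work. Smoothing by the square of a band-limited function, in order to exploit matching moments, is the mollification method of \cite{DKN}. Our truncated inclusion--exclusion is that of Brun's pure sieve. The $p$-adic stationary phase method was applied to products of Kloosterman sums in \cite{MiZh}, and the product over sign changes in Lemma \ref{lemma_norm} is a device of \cite{RiRo}. A fourth moment was used in \cite{ABL} to control the maximum over short intervals in the two-parameter family. No bound for an individual short Kloosterman sum is needed here.

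\medskip
\noindent\textbf{Organization of the paper.}
Section \ref{sec_path} expands the path in a Fourier series, whose dyadic blocks are studied in Section \ref{sec_blocks}. The two arithmetic inputs are established in Sections \ref{sec_moments} and \ref{sec_tail}. Section \ref{sec_coupling} turns estimates of this kind into a coupling. The theorems are deduced in Section \ref{sec_final}, and Appendix \ref{sec_proba} lists standard probabilistic facts.

\medskip
\noindent\textbf{Notations.}
We write $e(z)=\exp(2i\pi z)$, and $\overline x$ for the inverse of $x$ modulo $q$. Implied constants are absolute unless a dependence is indicated. The $p$-adic absolute value is $\abs{\cdot}_p$. For a finitely supported family $\alpha=(\alpha_h)$ of non-negative integers, $\abs\alpha=\sum\alpha_h$, $\alpha!=\prod\alpha_h!$ and $x^\alpha=\prod x_h^{\alpha_h}$. If $z$ is a vector and $T$ a set of indices, then $z_T$ is obtained by replacing the coordinates outside $T$ by $0$. The symbol $\delta$ denotes the indicator of a property or the Dirac mass at a point. The norm of a measure is its total variation.

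\section{Fourier description of the Kloosterman path}\label{sec_path}

For $h\in\Z$, define random variables with values in $[-2,2]$ by
\begin{equation}\label{eq_X}
Z_h=\Kl_q(a-h,b_0),\qquad X_h=\frac{\sin(\pi h/q)}{\pi h/q}Z_h,\qquad X_0=Z_0.
\end{equation}
We shall use twice the elementary inequality
\begin{equation}\label{eq_interp}
\Var_\rho(f)\leq(2\norm f_\infty)^{1-\rho'/\rho}\Var_{\rho'}(f)^{\rho'/\rho}\qquad(1\leq\rho'\leq\rho<\infty).
\end{equation}

\begin{lemma}[Completion]\label{lemma_completion}
For every $a$ and $2\leq\rho\leq\infty$, one has $\norm{\Kl_q-\FF X}_{(\rho)}\ll q^{1/\rho-1/2}$.
\end{lemma}

\begin{proof}
Consider the $1$-periodic step function which, on the interval of length $1/q$ centred at $x/q$, equals $\sqrt q\,e((ax+b_0\overline x)/q)$ if $p\nmid x$ and $0$ otherwise. Its Fourier coefficients are the $X_h$, so $\FF X$ is its primitive vanishing at $0$. The interval $[1,qt]$ contains $\varphi(q)t+O(1)$ integers coprime with $p$. Hence both $\FF X(t)$ and $\Kl_q(t)$ are within $O(q^{-1/2})$ of the partial sum over $l\leq\varphi(q)t$. Both paths have length at most $\sqrt q$, and \eqref{eq_interp} with $\rho'=1$ gives the result.
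\end{proof}

\section{On the dyadic blocks of the Fourier series}\label{sec_blocks}

Let $B_0=\{0\}$ and $B_j=\{h\in\Z:2^{j-1}\leq\abs h<2^j\}$ for $j\geq1$, so that $\abs{B_j}=2^j$. Put
\[
P_0x(t)=tx_0,\qquad P_jx(t)=\sum_{h\in B_j}\frac{e(ht)}{2i\pi h}x_h\quad(j\geq1).
\]
Then $\FF x=\sum_{j\geq0}(P_jx-P_jx(0))$.

\begin{lemma}[Properties of the blocks]\label{lemma_blocks}
Let $j\geq0$, $x\in[-4,4]^\Z$, $2<\rho\leq\infty$ and $\ell\geq1$. Then
\begin{gather}
\norm{P_jx}_\infty\ll1,\qquad\norm{P_jx}_{(\rho)}\ll\norm{P_jx}_\infty^{1-2/\rho},\label{eq_var}\\
\norm{P_jx}_\infty^\ell\ll_\ell2^j\int_0^1\abs{P_jx(t)}^\ell\,\mathrm dt.\label{eq_nik}
\end{gather}
Moreover, there is a linear map $\Phi_j:\R^{B_j}\to\R^{2^{j+4}}$, of Euclidean operator norm at most $1$, such that for all $x$
\begin{equation}\label{eq_sample}
\norm{P_jx}_\infty\leq3\cdot2^{-j/2}\norm{\Phi_jx}_\infty.
\end{equation}
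\end{lemma}

\begin{proof}
The case $j=0$ is clear. Let $j\geq1$, $H=2^j$ and $P=P_jx$. The triangle inequality gives $\norm P_\infty\ll1$. For $u<v$,
\[
\abs{P(v)-P(u)}^2\ll\int_u^v\big(H\abs P^2+H^{-1}\abs{P'}^2\big).
\]
If $v-u\leq1/H$, this is the Cauchy--Schwarz inequality. Otherwise, apply the bound $\sup_I\abs P^2\ll\int_I(H\abs P^2+H^{-1}\abs{P'}^2)$ to the intervals $I$ of length $1/H$ at the two ends of $[u,v]$. Summing over a partition and using Parseval's formula, we get $\Var_2(P)\ll1$. Now \eqref{eq_var} follows from \eqref{eq_interp}.

Bernstein's inequality $\norm{P'}_\infty\leq2\pi H\norm P_\infty$ shows that, for every $t$,
\[
\norm P_\infty\leq2\max_{0\leq l<8H}\abs{P(t+l/(8H))}.
\]
Raising to the power $\ell$, bounding the maximum by the sum and integrating in $t$ gives \eqref{eq_nik}. Let $\Phi_jx$ consist of the real and imaginary parts of the $8H$ numbers $\sqrt H\,P(l/(8H))$. Then \eqref{eq_sample} holds, and by orthogonality
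\[
\norm{\Phi_jx}_2^2=8H^2\sum_{h\in B_j}\frac{x_h^2}{4\pi^2h^2}\leq\frac8{\pi^2}\sum_{h\in B_j}x_h^2.\qedhere
\]
\end{proof}

A random sequence $Y\in[-2,2]^\Z$ will be called \emph{admissible} if its coordinates are independent and centred conditionally on some auxiliary random variable. Both $U$ and $V$ are admissible. By \eqref{eq_hoeff} and \eqref{eq_nik}, an admissible sequence satisfies
\begin{equation}\label{eq_Yblock}
\E\abs{P_jY(t)}^\ell\ll_\ell2^{-j\ell/2},\qquad\E\norm{P_jY}_\infty^\ell\ll_\ell2^{j-j\ell/2}.
\end{equation}
In particular, the dyadic series for $\FF Y$ converges almost surely in every norm $\norm\cdot_{(\rho)}$ with $\rho>2$.

\section{Asymptotics of mixed moments}\label{sec_moments}

We need moment estimates which are uniform in $n$ and grow at most exponentially with the order. They are gathered in the next proposition, proved at the end of the section.

\begin{proposition}[Uniform mixed moments]\label{propo_moments}
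Let $k=\abs\alpha\geq1$, and let $S$ be the support of $\alpha$.
\begin{enumerate}
\item If the elements of $S$ are distinct modulo $p$, then
\[
\E Z^\alpha=\E U^\alpha+O(8^kp^{-1/2}).
\]
For $n\geq2$, the same holds with $V$ in place of $U$.
\item Let $n\geq2$, $\log p\leq\sqrt{\log q}$ and $L=\sqrt{\log q}/20$. If $S\subset[-e^L,e^L]$, then
\[
\E Z^\alpha=\E V^\alpha+O(8^ke^{-L}).
\]
\end{enumerate}
\end{proposition}

Assume for the moment that $n\geq2$, and regard $a$ as a Haar distributed element of $\Z_p^\times$. Call a disc $a_1+p\Z_p\subset\Z_p^\times$ \emph{good} if $\chi(b_0(a_1-h))=1$ for all $h\in S$. On each good disc, fix analytic square roots $s_h(a)$ of $b_0(a-h)$. For $c\in\Z^S$, let
\[
F_c(a)=\sum_{h\in S}\frac{c_h}{s_h(a)},\qquad
\varpi(c)=\Prob\big(a\text{ lies in a good disc and }\abs{F_c(a)}_p\leq p^{-\lfloor n/2\rfloor}\big).
\]
Note that $p^{-\lfloor n/2\rfloor}\leq\min(p^{-1},q^{-1/3})$.

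\begin{lemma}[Stationary phase]\label{lemma_phase}
One has $\abs{\E Z^\alpha-\E V^\alpha}\leq2^k\max_c\varpi(c)$, where $c$ runs over the non-zero vectors with $\abs{c_h}\leq\alpha_h$ and $c_h\equiv\alpha_h\bmod2$.
\end{lemma}

\begin{proof}
We use the classical evaluation \cite[(12.39)]{IwKo}. The sum $Z_h$ vanishes unless $b_0(a-h)=s^2$ with $s\in\Z_p^\times$. In that case
\[
Z_h=z_h+z_h^{-1},\qquad z_h=\epsilon_q\,\chi(s)^n\,e(2s/q),
\]
where $\epsilon_q$ is $1$ or $i$ according as $q\equiv1$ or $3\bmod4$. So $Z^\alpha$ vanishes outside the good discs. On a good disc, it expands into $2^k$ monomials $\prod z_h^{c_h}$. Those with $c=0$ contribute exactly $\E V^\alpha$.

Let $\nu=\lfloor n/2\rfloor$. Replacing $a$ by $a+p^{n-\nu}y$ multiplies $\prod z_h^{c_h}$ by $e(b_0yF_c(a)/p^\nu)$. Averaging over $y$ modulo $p^\nu$ bounds the contribution of this monomial by $\varpi(c)$.
\end{proof}

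\begin{lemma}[Eliminating the square roots]\label{lemma_norm}
Let $c\neq0$ have support $T$, and let $h_0\in T$. There is a polynomial $Q$ with integer coefficients and of degree at most $(\abs T-1)2^{\abs T-1}$ such that $\abs{Q(a)}_p\leq\abs{F_c(a)}_p$ on all good discs, and
\[
\abs{Q(h_0)}_p=\Big\lvert c_{h_0}^2\prod_{h\in T\setminus\{h_0\}}(h-h_0)\Big\rvert_p^{2^{\abs T-1}}.
\]
\end{lemma}

\begin{proof}
The polynomial
\[
\prod_{\epsilon\in\{\pm1\}^T}\Big(\sum_{h\in T}\epsilon_hc_h\prod_{h'\in T\setminus\{h\}}s_{h'}\Big)
\]
has degree $(\abs T-1)2^{\abs T}$ and is even in each indeterminate $s_h$. Define $Q$ by substituting $b_0(a-h)$ for $s_h^2$. On a good disc, all the factors lie in $\Z_p$ and one of them is $F_c(a)$ times a unit. The value at $h_0$ is found by setting $s_{h_0}=0$.
\end{proof}

For a polynomial or a power series over $\Z_p$, let $\norm Q$ be the largest $p$-adic absolute value of its coefficients.

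\begin{lemma}[Small values of a polynomial]\label{lemma_sublevel}
Let $D\geq1$, and let $Q\in\Z_p[y]$ be non-zero and of degree at most $D$. The set of $y\in\Z_p$ with $\abs{Q(y)}_p\leq\epsilon$ has measure at most $D(\epsilon/\norm Q)^{1/D}$.
\end{lemma}

\begin{proof}
We may assume that $\epsilon<\norm Q$. For $y\in\Z_p$, one has $\abs{Q(y)}_p=\norm Q\prod\abs{y-\gamma}_p$, the product being over the roots $\gamma\in\overline{\mathbb Q}_p$ with $\abs\gamma_p\leq1$. So the set is covered by at most $D$ balls of radius $(\epsilon/\norm Q)^{1/D}$. A ball of radius $R$ meets $\Z_p$ in a set of measure at most $R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{propo_moments}]
\underline{First assertion, $n=1$.} This is the sums of products estimate of \cite{KoSa} and \cite{FKM}; we recall the argument to display the dependence on $k$. By \cite{Ka}, the normalized Kloosterman sheaf has rank $2$ and weight $0$, is tame at $0$, and has breaks $1/2$ at infinity. Its pull-backs by $a\mapsto b_0(a-h)$, $h\in S$, have joint arithmetic and geometric monodromy group $\mathrm{SL}_2^S$ (see \cite{KoSa}, \cite{FKM}).

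Their tensor product with multiplicities $\alpha_h$ is lisse of rank $2^k$ on $\mathbb A^1\setminus S$, with trace function $(-1)^kZ^\alpha$. Its $H^2_c$ has dimension $\E U^\alpha\leq2^k$, which is $0$ for odd $k$, and Frobenius acts on it by $p$. The Euler--Poincar\'e formula gives
\[
\dim H^1_c\leq2^k+(\abs S-1)2^k+2^{k-1}\leq(k+1)2^k.
\]
By the trace formula and Deligne's theorem, $\E Z^\alpha=\E U^\alpha+O(k2^kp^{-1/2})$, the points of $S\cup\{0\}$ being absorbed in the error term.

\underline{First assertion, $n\geq2$.} If $k\geq p$, the trivial bound $2^{k+1}$ suffices. If $k<p$, the polynomial of Lemma \ref{lemma_norm} is non-zero modulo $p$ for each $c$ occurring in Lemma \ref{lemma_phase}. Hence $\varpi(c)\leq k2^k/(p-1)$ and $\E Z^\alpha=\E V^\alpha+O(8^k/p)$.

Let $m_\alpha=\prod_{h\in S}\E(2\cos\vartheta_h)^{\alpha_h}\leq2^k$. Then $\E U^\alpha=2^{-\abs S}m_\alpha$, while $\E V^\alpha$ is $m_\alpha$ times the proportion of good discs. Expanding $\prod_{h\in S}\frac12(1+\chi(b_0(a-h)))$ and applying Weil's bound, one finds that this proportion is $2^{-\abs S}+O(kp^{-1/2})$.

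\underline{Second assertion.} If $k\geq L$, the trivial bound suffices again. Let $k<L$, let $c$ be as in Lemma \ref{lemma_phase}, with support $T\ni h_0$, and let $a_0$ lie in a good disc. Put $u_h=(a_0-h)^{-1}\in\Z_p^\times$. For $z\in p\Z_p$,
\[
F_c(a_0+z)=\sum_{l\geq0}f_lz^l,\qquad f_l=(-4)^{-l}\binom{2l}l\sigma_l,\qquad\sigma_l=\sum_{h\in T}\frac{c_hu_h^l}{s_h(a_0)}\in\Z_p.
\]
Expanding the polynomial $\prod_{h\in T\setminus\{h_0\}}(u-u_h)$ expresses the number
\[
c_{h_0}s_{h_0}(a_0)^{-1}\prod_{h\in T\setminus\{h_0\}}(u_{h_0}-u_h)
\]
as a $\Z_p$-linear combination of $\sigma_0,\dots,\sigma_{k-1}$. Now $\abs{u_{h_0}-u_h}_p=\abs{h-h_0}_p$, and a non-zero integer $m$ satisfies $\abs m_p\geq1/\abs m$. So there is $l<k$ with
\[
\abs{f_l}_p\geq k^{-1}(8e^L)^{1-k}>(16e^L)^{-k}.
\]
Let $R$ be the least power of $p$ with $R\geq16e^L$, and let $g(y)=F_c(a_0+Ry)$. Then $\norm g>R^{-2k}$, whereas the coefficients of $g$ of index at least $2k$ have absolute value at most $R^{-2k}$. By the Weierstrass preparation theorem, $\abs g_p=\abs Q_p$ on $\Z_p$ for some polynomial $Q$ of degree less than $2k$ with $\norm Q=\norm g$. We apply Lemma \ref{lemma_sublevel} on each disc $a_0+R\Z_p$. Since $\log q=400L^2$ and $\log p\leq20L$, we obtain
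\[
\varpi(c)\leq2kRq^{-1/(6k)}\leq32k\exp(21L-400L/6)\leq32ke^{-L}.
\]
Lemma \ref{lemma_phase} concludes the proof.
\end{proof}

\section{The high frequency condition}\label{sec_tail}

The next estimate takes the place of Kolmogorov's criterion. Integrating in $t$ leaves only complete sums to be bounded.

\begin{proposition}[Decay of the blocks]\label{propo_tail}
For all odd $p$, all $n\geq1$ and all $j\geq1$, the sequence \eqref{eq_X} satisfies $\E\norm{P_jX}_\infty^4\ll2^{-j/288}$.
\end{proposition}

\begin{proof}
Let $H=2^j$. If $H>q^2$, then $X_h\ll q/\abs h$ gives $\norm{P_jX}_\infty\ll q/H\leq H^{-1/2}$. Assume that $H\leq q^2$. By \eqref{eq_nik},
\[
\E\norm{P_jX}_\infty^4\ll\frac1{H^3}\sum_{\substack{h_1+h_2=h_3+h_4\\\abs{h_i}<H}}\abs{\E Z_{h_1}Z_{h_2}Z_{h_3}Z_{h_4}}.
\]
Let $R$ be the least power of $p$ exceeding $q^{1/144}$. There are $O(H^2+H^3/R)$ quadruples having two entries congruent modulo $R$, and we bound them trivially.

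For any other quadruple, the expectation is $O(q^{-1/144})$. If $n=1$, then $R=p$ and this follows from Proposition \ref{propo_moments}. If $n\geq2$, the corresponding moment of $V$ vanishes, and all the $c_h$ in Lemma \ref{lemma_phase} equal $\pm1$. Moreover, $\abs{h_i-h_l}_p\geq p/R\geq q^{-1/144}$ for $i\neq l$. So the polynomial of Lemma \ref{lemma_norm} has degree at most $24$ and satisfies $\norm Q\geq\abs{Q(h_1)}_p\geq q^{-1/6}$. Lemma \ref{lemma_sublevel} yields $\varpi(c)\ll(q^{-1/3+1/6})^{1/24}=q^{-1/144}$.

In total, $\E\norm{P_jX}_\infty^4\ll H^{-1}+q^{-1/144}\ll H^{-1/288}$.
\end{proof}

\section{The coupling}\label{sec_coupling}

This section contains no arithmetic. Its purpose is the following result.

\begin{proposition}[From moments to a coupling]\label{propo_coupling}
Let $A\geq2$, and let $L$ be large enough in terms of $A$. Let $X,Y\in[-2,2]^\Z$ be random sequences, with $Y$ admissible. Assume that
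\begin{align}
\abs{\E X^\alpha-\E Y^\alpha}&\leq A^{\abs\alpha}e^{-L}&&\text{for all $\alpha$ supported in $[-e^L,e^L]$},\label{eq_M}\\
\E\norm{P_jX}_\infty^4&\leq A2^{-j/A}&&\text{for all $j\geq1$}.\label{eq_T}
\end{align}
Then there is a coupling such that, for all $2<\rho\leq\infty$ and $1\leq r<\infty$, the variable $D_\rho=\norm{\FF X-\FF Y}_{(\rho)}$ satisfies
\[
(\E D_\rho^r)^{1/r}\ll_{A,\rho,r}L^{1/\rho-1/2},\qquad\Prob\big(D_\rho>C_{A,\rho}L^{1/\rho-1/2}\big)\ll_{A,\rho,r}L^{-r}.
\]
\end{proposition}

If $f(x)=\sum_\alpha f_\alpha x^\alpha$ is a power series in finitely many real variables, with coefficients in a Banach space, put
\[
\norm f_A=\sum_\alpha A^{\abs\alpha}\norm{f_\alpha}.
\]
This norm is submultiplicative for products of scalars, for tensor products of measures, and for the pointwise product $L^2\times L^2\to L^1$. If $f$ only involves the $x_h$ with $\abs h\leq e^L$, then \eqref{eq_M} gives
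\begin{equation}\label{eq_transfer}
\norm{\E f(X)-\E f(Y)}\leq e^{-L}\norm f_A.
\end{equation}

\subsection{The smoothing ingredient}

We need a band-limited noise whose coordinates are very likely to be all bounded by $1$. The Fourier transform is taken to be unitary, with kernel $e^{-iz\cdot\xi}$.

\begin{lemma}[A band-limited noise]\label{lemma_noise}
There is an absolute constant $M$ with the following property. For all integers $1\leq k\leq d$, there is $\psi\in L^2(\R^d)$ of norm $1$ such that $\widehat\psi$ is supported in $\{\sum_s\xi_s^4\leq3Md\}$, and such that a random vector $N$ with density $\abs\psi^2$ satisfies
\begin{align}
\Prob(\norm N_\infty>1)&\ll_rd^{-r}&&\text{for all $r\geq1$},\label{eq_noise1}\\
\Prob(\abs{N_s}>1\text{ for all }s\in T)&\leq2\Big(\frac k{40d}\Big)^{\abs T}&&\text{whenever $\abs T\leq k$}.\label{eq_noise2}
\end{align}
\end{lemma}

\begin{proof}
Fix a smooth function $\phi$, compactly supported in $(-1,1)$, with $\norm\phi_2=1$. Let $\xi_1,\dots,\xi_d$ be independent with density $\abs{\widehat\phi}^2$. They have moments of all orders. Choose $M$ with $M\geq2\E\xi_1^4$ and $M^2\geq40\E\xi_1^8$. The probability that $\sum\xi_s^4>Md$ is at most $1/2$ by Markov's inequality. It is also $O_r(d^{-r})$, because the centred sum has $2r$-th moment $O_r(d^r)$ for every integer $r\geq1$.

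Let $u$ be the uniform probability density on $[-Md/k,Md/k]$. Let $G$ be the convolution of the indicator of $(-\infty,2Md]$ with $k$ copies of $u$. Then $0\leq G\leq1$, $G=1$ on $(-\infty,Md)$ and $G=0$ on $(3Md,\infty)$. Since $\norm{u(\cdot+y)-u}_1\leq k\abs y/(Md)$, an iterated difference of $G$ with $l\leq k$ steps $y_1,\dots,y_l$ is bounded by $\prod_i(k\abs{y_i}/(Md))$.

For $S\subset\{1,\dots,d\}$, define $\psi_S$ by
\[
\widehat{\psi_S}(\xi)=G\Big(\sum_{s\notin S}\xi_s^4\Big)\prod_{s=1}^d\widehat\phi(\xi_s).
\]
Then $\norm{\psi_\emptyset}_2^2\geq1/2$, and we take $\psi=\psi_\emptyset/\norm{\psi_\emptyset}_2$. The function $\phi^{\otimes d}$ vanishes outside $[-1,1]^d$, and $\norm{\psi_\emptyset-\phi^{\otimes d}}_2^2\ll_rd^{-r}$ by Plancherel's formula. This proves \eqref{eq_noise1}.

Let $E=\{z:\abs{z_s}>1\text{ for all }s\in T\}$. If $s\in S\subset T$, then $\psi_S(z)$ has the factor $\phi(z_s)$, so it vanishes on $E$. Hence $\psi_\emptyset=\sum_{S\subset T}(-1)^{\abs S}\psi_S$ on $E$. The Fourier transform of this sum is $\prod_s\widehat\phi(\xi_s)$ times an iterated difference of $G$ with steps $\xi_s^4$, $s\in T$. Therefore
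\[
\int_E\abs{\psi_\emptyset}^2\leq\Big(\frac{k^2\,\E\xi_1^8}{M^2d^2}\Big)^{\abs T}\leq\Big(\frac k{40d}\Big)^{\abs T},
\]
which gives \eqref{eq_noise2}.
\end{proof}

\subsection{Recording the peaks of one block}

For $z\in\R^d$, let $\tau(z)$ be obtained by replacing by $0$ each coordinate of absolute value at most $2$.

\begin{lemma}[Approximating the law of the record]\label{lemma_record}
Let $1\leq k\leq d$ be integers and let $\theta>0$. Assume that either $k=d$ or $80e^{-\theta^2/8}\leq k/d$. Let $\Phi:\R^\nu\to\R^d$ be linear with Euclidean operator norm at most $1$, let $N$ be given by Lemma \ref{lemma_noise}, and let $\kappa(x)$ be the law of $\tau(\theta^{-1}\Phi x+N)$. There are a power series $\widetilde\kappa$ with values in the measures on $\R^d$ and a scalar power series $\varepsilon$ such that
\begin{enumerate}
\item $\norm{\kappa(x)-\widetilde\kappa(x)}\leq\varepsilon(x)$ for all $x\in\R^\nu$;
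\item $\E\varepsilon(Y)\leq2^{1-k}$ if $Y\in[-2,2]^\nu$ has independent centred coordinates;
\item $\log\max(\norm{\widetilde\kappa}_A,\norm{1+\varepsilon}_A)\ll k\log(2d/k)+A\theta^{-1}\nu^{1/2}(kd)^{1/4}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v=v(x)=\theta^{-1}\Phi x$ and $R=\theta^{-1}(3Mkd)^{1/4}$.

\underline{First step: few coordinates.} Let $\abs T\leq k$. The Fourier transform of $\psi(\cdot-v_T)$ is $\widehat\psi(\xi)e^{-i\eta\cdot x}$, where $\eta=\theta^{-1}\Phi^{\mathsf t}\xi_T$. On the support of $\widehat\psi$ we have $\norm{\xi_T}_2^4\leq k\sum\xi_s^4\leq3Mkd$, so $\norm\eta_2\leq R$. For any $\sigma>0$, the Cauchy--Schwarz inequality gives
\begin{align*}
\sum_\alpha\frac{A^{\abs\alpha}\norm{\eta^\alpha\widehat\psi}_2}{\alpha!}
&\leq\Big(\sum_\alpha\frac{(A^2/\sigma)^{\abs\alpha}}{\alpha!}\Big)^{1/2}\Big(\sum_\alpha\frac{\sigma^{\abs\alpha}\norm{\eta^\alpha\widehat\psi}_2^2}{\alpha!}\Big)^{1/2}\\
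&\leq\exp\Big(\frac{A^2\nu}{2\sigma}+\frac{\sigma R^2}2\Big).
\end{align*}
Take $\sigma=A\sqrt\nu/R$. The density $g_T(x)=\abs{\psi(\cdot-v_T)}^2$ of $v_T+N$ is then an $L^1(\R^d)$-valued power series in $x$, with
\begin{equation}\label{eq_gT}
\norm{g_T}_A\leq\exp(2AR\sqrt\nu).
\end{equation}
If $k=d$, we take $\widetilde\kappa=\kappa$ and $\varepsilon=0$, and the lemma follows from \eqref{eq_gT} with $T=\{1,\dots,d\}$. Assume from now on that $k<d$.

\underline{Second step: inclusion--exclusion.} For $c\in\R^d$, put
\[
\Delta_T(c)=\sum_{S\subset T}(-1)^{\abs{T\setminus S}}\delta_{c_S}.
\]
This measure has norm at most $2^{\abs T}$, depends only on $c_T$, and vanishes unless $T$ is contained in the support of $c$. By M\"obius inversion, $\delta_c=\sum_T\Delta_T(c)$. If $c$ has $w$ non-zero coordinates, then
\begin{equation}\label{eq_brun}
\Big\lVert\delta_c-\sum_{\abs T<k}\Delta_T(c)\Big\rVert\leq3^k\binom wk.
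\end{equation}
Indeed, the left-hand side is $0$ when $w<k$. When $w\geq k$, it is at most $1+\sum_{l<k}2^l\binom wl$, and $\binom wl\leq\binom wk\binom kl$.

Define, the averages being over $N$,
\[
\widetilde\kappa(x)=\sum_{\abs T<k}\E\,\Delta_T(\tau(v+N)),\qquad
\varepsilon(x)=3^k\sum_{\abs T=k}\Prob(\abs{v_s+N_s}>2\text{ for all }s\in T).
\]
Then (1) follows from \eqref{eq_brun}. In both sums, the term indexed by $T$ is unchanged when $v$ is replaced by $v_T$. It is therefore the image of $g_T(x)$ under a fixed linear map, of norm at most $2^{\abs T}$ in the first sum and at most $1$ in the second. There are at most $(ed/k)^k$ sets with $\abs T\leq k$, so \eqref{eq_gT} gives (3).

\underline{Third step: the error term.} Let $S$ be non-empty. For each choice of signs, $\sum_{s\in S}\pm(\Phi Y)_s$ is a linear form in $Y$ of Euclidean norm at most $\abs S^{1/2}$. By \eqref{eq_hoeff},
\[
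\Prob(\abs{v_s(Y)}>1\text{ for all }s\in S)\leq\big(2e^{-\theta^2/8}\big)^{\abs S}\leq\Big(\frac k{40d}\Big)^{\abs S}.
\]
If $\abs{v_s+N_s}>2$, then $\abs{v_s}>1$ or $\abs{N_s}>1$. We sum over the $2^k$ ways of splitting $T$ accordingly, and use \eqref{eq_noise2} and the independence of $Y$ and $N$. This gives
\[
\E\varepsilon(Y)\leq3^k\Big(\frac{ed}k\Big)^k\cdot2\Big(\frac k{20d}\Big)^k\leq2^{1-k}.\qedhere
\]
\end{proof}

\subsection{Assembling the blocks}

\begin{proof}[Proof of Proposition \ref{propo_coupling}]
Implied constants may depend on $A$. Let $K=2^J$, where $J$ is a multiple of $4$ to be chosen. For $0\leq j\leq5J/4$, write $m=j-J$ and set
\[
\theta_j=8\cdot2^{m/2-\abs m/8},\qquad
(d_j,k_j)=\begin{cases}\big(\lceil16K2^{m/2}\rceil,\lceil16K2^{m/2}\rceil\big)&\text{if $m\leq0$,}\\ \big(16K2^m,K4^{-m}\big)&\text{if $m\geq1$.}\end{cases}
\]
In all cases $d_j\geq2^{j+4}$ and $d_j\geq k_j\geq\sqrt K$. For $m\geq1$, we have
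\[
80e^{-\theta_j^2/8}=80\exp(-8\cdot2^{3m/4})\leq8^{-m}/16=k_j/d_j.
\]
So Lemma \ref{lemma_record} applies with $\nu=2^j$ to the map $\Phi_j$, completed by zero coordinates. Denote the resulting objects by $N_j$, $\kappa_j$, $\widetilde\kappa_j$ and $\varepsilon_j$. The bound in part (3) of that lemma is
\[
\ll K2^{m/2}+K2^{m/8}\quad\text{if }m\leq0,\qquad\ll Km4^{-m}+K2^{-m/8}\quad\text{if }m\geq1.
\]
These bounds have sum $O(K)$. Put $\kappa=\bigotimes_j\kappa_j$, $\widetilde\kappa=\bigotimes_j\widetilde\kappa_j$ and $\mathcal E=\prod_j(1+\varepsilon_j)-1$. Then
\[
\norm{\kappa(x)-\widetilde\kappa(x)}\leq\mathcal E(x),\qquad\max(\norm{\widetilde\kappa}_A,\norm{1+\mathcal E}_A)\leq e^{C_1K},
\]
where $C_1\geq1$ depends only on $A$. We take $J$ to be the largest multiple of $4$ with $C_1K\leq L/2$. Thus $K\asymp L$ and $K^{5/4}\leq e^L$.

\underline{First range: $j\leq5J/4$.} Conditionally on the auxiliary variable, the blocks of $Y$ are independent. Hence $\E\mathcal E(Y)\leq\prod_j(1+2^{1-k_j})-1\ll J2^{-\sqrt K}$. Applying \eqref{eq_transfer} to $\widetilde\kappa$ and to $1+\mathcal E$, we get
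\begin{align*}
\norm{\E\kappa(X)-\E\kappa(Y)}&\leq\norm{\E\widetilde\kappa(X)-\E\widetilde\kappa(Y)}+\E\mathcal E(X)+\E\mathcal E(Y)\\
&\leq2e^{-L/2}+2\E\mathcal E(Y)\ll_rK^{-r}
\end{align*}
for every $r$. Now $\E\kappa(X)$ is the law of the record $\big(\tau(\theta_j^{-1}\Phi_jX+N_j)\big)_j$, where the $N_j$ are independent of each other and of $X$. The same holds for $Y$, with noises $N_j'$. By Proposition \ref{propo_glue}, we can couple $(X,(N_j))$ and $(Y,(N'_j))$ so that the two records differ with probability $O_r(K^{-r})$. This is our coupling; it depends on neither $\rho$ nor $r$.

Let $\Omega$ be the event that the records agree and that all coordinates of all the noises lie in $[-1,1]$. By \eqref{eq_noise1}, its complement has probability $O_r(K^{-r})$ for every $r$. On $\Omega$, both $\theta_j^{-1}\Phi_jX$ and $\theta_j^{-1}\Phi_jY$ are within $3$ of the common record in each coordinate. By \eqref{eq_sample},
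\[
\norm{P_j(X-Y)}_\infty\leq18\cdot2^{-j/2}\theta_j\ll K^{-1/2}2^{-\abs m/8}.
\]
Let $\beta=1-2/\rho\in(0,1]$. By \eqref{eq_var},
\begin{equation}\label{eq_head}
\sum_{j\leq5J/4}\norm{P_j(X-Y)}_{(\rho)}\ll_\rho\begin{cases}K^{-\beta/2}&\text{on $\Omega$,}\\J&\text{everywhere.}\end{cases}
\end{equation}

\underline{Second range: $j>5J/4$.} Let $\ell\geq40$ be an even integer. We claim that
\begin{equation}\label{eq_claim}
\big(\E\norm{P_jX}_\infty^\ell\big)^{1/\ell}+\big(\E\norm{P_jY}_\infty^\ell\big)^{1/\ell}\ll_\ell K^{-9/16}2^{-j/(2A\ell)}.
\end{equation}
For $Y$, this follows from \eqref{eq_Yblock}, since $2^{-j(1/2-1/\ell)}\leq2^{-19j/40}\leq K^{-9/16}2^{-j/40}$.

Suppose that $2^{j\ell/2}\leq e^L$. The polynomial $\abs{P_jx(t)}^\ell$ is homogeneous of degree $\ell$ in $x$, and the absolute values of its coefficients have sum at most $1$. So \eqref{eq_M} and \eqref{eq_Yblock} give $\E\abs{P_jX(t)}^\ell\ll_\ell2^{-j\ell/2}$. By \eqref{eq_nik}, the bound obtained for $Y$ then holds for $X$.

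Suppose that $2^{j\ell/2}>e^L$. Since $\norm{P_jX}_\infty\ll1$, assumption \eqref{eq_T} gives
\[
\big(\E\norm{P_jX}_\infty^\ell\big)^{1/\ell}\ll2^{-j/(A\ell)}\leq e^{-L/(A\ell^2)}2^{-j/(2A\ell)}.
\]
This proves \eqref{eq_claim}.

Let $\Sigma=\sum_{j>5J/4}\norm{P_j(X-Y)}_{(\rho)}$. By \eqref{eq_var}, \eqref{eq_claim} and the inequalities of Minkowski and Jensen, $(\E\Sigma^\ell)^{1/\ell}\ll_{\rho,\ell}K^{-9\beta/16}$. In particular,
\[
\Prob(\Sigma>K^{-\beta/2})\ll_{\rho,\ell}K^{-\beta\ell/16}.
\]
The variable $D_\rho$ is at most twice the sum of $\Sigma$ and the left-hand side of \eqref{eq_head}. Both assertions follow on taking $\ell$ large in terms of $\rho$ and $r$.
\end{proof}

\section{Proof of Theorem \ref{theo_A}, Theorem \ref{theo_B} and Theorem \ref{theo_C}}\label{sec_final}

\subsection{The upper bounds}

Let $X$ be the sequence \eqref{eq_X}. Proposition \ref{propo_tail} gives \eqref{eq_T} with an absolute constant $A$. If $\alpha$ is supported in $[-\sqrt q,\sqrt q]$, each factor $\sin(\pi h/q)/(\pi h/q)$ lies between $1-O(1/q)$ and $1$, so that $\E X^\alpha=\E Z^\alpha+O(\abs\alpha2^{\abs\alpha}/q)$. Hence Proposition \ref{propo_moments} gives \eqref{eq_M}, with an absolute constant $A$, in the following cases:
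\begin{itemize}
\item $Y=U$ and $L=\frac14\log p$, for $p$ large and $n\geq1$;
\item $Y=V$ and $L=\frac14\log p$, for $p$ large and $n\geq2$;
\item $Y=V$ and $L=\frac1{20}\sqrt{\log q}$, for $n\geq2$ and $\log p\leq\sqrt{\log q}$.
\end{itemize}
We apply Proposition \ref{propo_coupling} and then Lemma \ref{lemma_completion}. The first case gives Theorem \ref{theo_A}. The other two give the upper bound in Theorem \ref{theo_C}, since $p$ is large whenever $q$ is large and $\log p>\sqrt{\log q}$.

\subsection{The lower bounds}

For an integer $H\geq12$, let $I=\{H,\dots,2H-1\}$. For a continuous function $f$, put
\[
\gamma_h(f)=f(1)-f(0)+2i\pi h\int_0^1f(t)e(-ht)\,\mathrm dt,
\]
so that $\gamma_h(\FF x)=x_h$.

\begin{lemma}[Coefficients and variation]\label{lemma_lower}
For $2\leq\rho\leq\infty$,
\[
\Big(\sum_{h\in I}\abs{\gamma_h(f)}^2\Big)^{1/2}\ll H^{1-1/\rho}\norm f_{(\rho)}.
\]
\end{lemma}

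\begin{proof}
Extend $g(t)=f(t)-f(0)-t(f(1)-f(0))$ periodically. For $h\neq0$, its $h$-th Fourier coefficient is $\gamma_h(f)/(2i\pi h)$. Let $u=1/(4H)$. Since $\abs{e(hu)-1}\geq1$ on $I$, Parseval's formula bounds the left-hand side by a constant times
\[
H\norm{g(\cdot+u)-g}_{L^2}\leq H\norm{g(\cdot+u)-g}_{L^\rho}.
\]
This settles the case $\rho=\infty$. For finite $\rho$,
\[
\int_0^1\abs{g(t+u)-g(t)}^\rho\,\mathrm dt=\int_0^u\sum_{l=1}^{4H}\abs{g(t+lu)-g(t+(l-1)u)}^\rho\,\mathrm dt\leq u\big(4\Var_\rho(f)\big)^\rho.\qedhere
\]
\end{proof}

By Lemma \ref{lemma_lower} and Lemma \ref{lemma_completion} with $\rho=\infty$, the vector $(\gamma_h(\Kl_q))_{h\in I}$ is at Euclidean distance $O(Hq^{-1/2})$ from $(X_h)_{h\in I}$. Suppose that $H\ll\log q$ and that $q$ is large. A second application of Lemma \ref{lemma_lower} shows that, for $Y=U$ or $V$,
\begin{equation}\label{eq_implication}
\sum_{h\in I}(X_h-Y_h)^2>H/8\quad\Longrightarrow\quad\norm{\Kl_q-\FF Y}_{(\rho)}\gg H^{1/\rho-1/2}.
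\end{equation}

Call a class $a$ modulo $p$ \emph{balanced} if $\chi(a-h)$ takes each of the values $\pm1$ for at least $H/4$ elements $h\in I$. At least $2H/3-1$ of the symbols $\chi(a-h)$ are non-zero, so $a$ is balanced as soon as $\abs{\sum_{h\in I}\chi(a-h)}\leq H/12$. If $H'$ is the remainder of $H$ modulo $p$, then
\[
\sum_{a\bmod p}\Big(\sum_{h\in I}\chi(a-h)\Big)^2=H'(p-H')\leq Hp.
\]
By Chebyshev's inequality, a uniform element of $(\Z/p\Z)^\times$ is balanced with probability $1-O(1/H)$.

Next, let $S\subset I$ with $\abs S\geq H/4$, and fix $x\in[-2,2]^S$. Let $Y_h\in[-2,2]$, $h\in S$, be independent and centred, with variance at least $1$. The variables $(Y_h-x_h)^2$ lie in $[0,16]$ and have mean at least $1$. By Proposition \ref{propo_hoeff},
\begin{equation}\label{eq_small}
\Prob\Big(\sum_{h\in S}(Y_h-x_h)^2\leq H/8\Big)\leq e^{-H/2048}.
\end{equation}

To prove Theorem \ref{theo_B}, take $Y=U$ and $H=\lceil6144\log p\rceil$. If $n=1$, attach to $(a,b_0)$ the set $S=I$ and the vector $x=(X_h)_{h\in I}$. If $n\geq2$ and $a$ is balanced, attach to it the set $S=\{h\in I:\chi(b_0(a-h))=-1\}$ and the vector $x=(X_h)_{h\in S}$, which is zero. In both cases at most $p^2$ pairs $(S,x)$ occur, even if $b_0$ varies. With probability at least $1-1/p$, the sequence $U$ avoids all the corresponding events \eqref{eq_small}. So in any coupling, the hypothesis of \eqref{eq_implication} holds with probability $1-O(1/\log p)$. This proves the first assertion of Theorem \ref{theo_B}. The second follows from it and from Theorem \ref{theo_A}, after increasing $p_0$ if necessary.

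For Theorem \ref{theo_C}, take $Y=V$ and $H=\lceil6144\log q\rceil$. Condition on a balanced value of $a'$, and let $S=\{h\in I:\chi(b_0(a'-h))=1\}$. The $V_h$, $h\in S$, are then independent and centred, with variance $2$. Apply \eqref{eq_small} to each of the at most $q$ possible vectors $(X_h)_{h\in S}$. In any coupling, the hypothesis of \eqref{eq_implication} holds with probability $1-O(1/\log q)$, and the lower bound follows.

\appendix
\section{Probabilistic tools}\label{sec_proba}

Two classical results have been used.

\begin{proposition}[Hoeffding's inequality \cite{Ho}]\label{propo_hoeff}
Let $\zeta_1,\dots,\zeta_l$ be independent, with $\zeta_i$ taking its values in an interval of length $\lambda_i$. For $u>0$,
\[
\Prob\Big(\sum_i(\zeta_i-\E\zeta_i)\geq u\Big)\leq\exp\Big(-2u^2\Big/\sum_i\lambda_i^2\Big).
\]
\end{proposition}

In particular, an admissible sequence $Y$ and a finitely supported real vector $\lambda\neq0$ satisfy
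\begin{equation}\label{eq_hoeff}
\Prob(\lambda\cdot Y\geq u)\leq\exp\big(-u^2/(8\norm\lambda_2^2)\big).
\end{equation}

A \emph{coupling} of two random variables is a pair of random variables, defined on one probability space, with the same respective laws.

\begin{proposition}[Maximal coupling of images]\label{propo_glue}
Let $\zeta$ and $\zeta'$ be random variables with values in Polish spaces. Let $f$ and $f'$ be Borel maps from these spaces to $\R^d$, and let $\lambda$ and $\lambda'$ be the laws of $f(\zeta)$ and $f'(\zeta')$. There is a coupling of $\zeta$ and $\zeta'$ with $\Prob(f(\zeta)\neq f'(\zeta'))=\frac12\norm{\lambda-\lambda'}$.
\end{proposition}

\begin{remark}
One takes a maximal coupling of $\lambda$ and $\lambda'$, and then samples $\zeta$ and $\zeta'$ from their conditional laws given $f(\zeta)$ and $f'(\zeta')$. See \cite[Chapter 1]{Vi}.
\end{remark}

\end{document}
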